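\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On $1$--dominations between knots of equal Gromov volume: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notations}

Throughout, a knot $k$ is a tame knot in the oriented sphere $S^3$,
and $E(k)$ is its exterior. Our references for background are
\cite{R} and \cite{JS}.

A knot $k$ \emph{$1$--dominates} a knot $k'$, written $k\ge k'$, when
some proper map $E(k)\to E(k')$ has degree $1$. This forces the
inequality $\|E(k)\|\ge\|E(k')\|$ between Gromov volumes. The basic
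example of such a map is a de-satellization; see \cite{BBRoW} for more
on the relation $\ge$. Boileau, Ni and Wang found conditions under
which the basic example accounts for all dominated knots.

\begin{Theorem}{\bf\cite{BNW}}\label{main}
Let $k$ be a knot all of whose companions are prime. If $k\ge k'$ and
$\|E(k)\|=\|E(k')\|$, then a finite sequence of de-satellizations
turns $k$ into $k'$.
\end{Theorem}

This note gives a simpler proof, based on a dichotomy for the degree
$1$ map $f$. If $f$ fails to be $\pi_1$--injective on a JSJ torus,
then it kills the longitude of that torus, because knot groups are
locally indicable. So we can de-satellize at once and use induction.
If $f$ is $\pi_1$--injective on all JSJ tori, then it induces an
isomorphism of JSJ trees, and $k=k'$.

The proof in \cite{BNW} studies maps from iterated cable spaces and
their Dehn fillings to Seifert pieces, one type of target at a time.
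It also uses Rong's theorem \cite{Ro} on maps between Seifert
manifolds, and it identifies the killed slope by pulling back Seifert
surfaces. None of these steps is needed here. As in \cite{BNW}, the
volume hypothesis enters through Soma's rigidity theorem \cite{So}.

Several ideas are borrowed. Lemma~\ref{visible} is a variant of
\cite[Lemma 2.6]{BNW}, and the determinant in Lemma~\ref{position}
condenses the slope computation of \cite[Lemma 2.7]{BNW}. The closest
model for the second half of the dichotomy is the rigidity theorem of
Boileau, Boyer, Rolfsen and Wang \cite[\S2]{BBRoW}, which assumes equal
genera and non-zero winding numbers. Like them, we compare the fibers
of neighboring pieces and finish by an induction from the root.
Special cases of Lemma~\ref{longitude} occur in \cite[\S2]{BBRoW} and
\cite[\S3.3]{BBReW}, and the use of free products for torus knots in
Lemma~\ref{seifert}(2) is as in \cite{SW}.

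In \S2 we collect the known facts we need and prove two short lemmas.
The proof of Theorem~\ref{main} occupies \S3. We first set up some
notation.

\begin{Notation}
A map $M\to N$ is \emph{proper} if it sends $\partial M$ into
$\partial N$.

Suppose that $k$ lies in a knotted solid torus $V$ and meets every
meridian disc of $V$. The core of $V$ is a \emph{companion} of $k$.
With $T=\partial V$, we write $E_T\subset E(k)$ for the exterior of
$V$, and $\mu_T,\lambda_T$ for its meridian and longitude. Replacing
$E_T$ by a solid torus with meridian $\lambda_T$ changes $E(k)$ into
the exterior of a knot $k''$, a \emph{de-satellization} of $k$.
Pinching $E_T$ onto that solid torus shows that $k\ge k''$. As in
\cite{BNW}, $k$ may be the core of $V$. Thus a non-trivial knot is one
of its own companions, and the unknot is one of its de-satellizations.
\end{Notation}

\begin{Notation}
Let $E$ be the exterior of a non-trivial knot. Its JSJ tori cut it
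into hyperbolic and Seifert \emph{pieces}. These form a tree, whose
\emph{root} is the piece containing $\partial E$. The boundary
component of a piece that is nearest to (or equal to) $\partial E$ is
its \emph{outer} torus, and the others are its \emph{inner} tori. A JSJ
torus is outer for one adjacent piece and inner for the other.

In the universal cover $\widetilde E$, a \emph{block} is a component of
the preimage of a piece, and a \emph{wall} is a component of the
preimage of a JSJ torus or of $\partial E$. Blocks and walls are
contractible, and the blocks are glued along walls in the pattern of a
tree.
\end{Notation}

\section{Knot groups and proper maps between Seifert pieces}

We begin with five known facts. In the first three, $E$ and $E'$ are
exteriors of non-trivial knots.

\begin{Lemma}{\bf\cite[VI.3.4]{JS}, \cite{Go}}\label{pieces}
A Seifert piece $X$ of $E$ is a torus knot exterior $E(p,q)$, a cable
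space $C(p,q)$, or a composing space. These have respectively $0$, $1$
and $m\ge2$ inner tori, and $p\ge2$ is prime to $q$. A composing space
occurs only if the knot has a composite companion.

(1) The regular fiber $h_X$ is central in $\pi_1X$ and primitive on
each boundary torus. The group $B(X)=\pi_1X/\langle h_X\rangle$ is
respectively $\Z_p*\Z_{|q|}$, $\Z_p*\Z$ or $\Z*\dots*\Z$, where the
factors $\Z$ are the images of the groups of the inner tori. In the
first two cases $h_X$ is a $p$-th power in $\pi_1X$.

(2) We have $h_X=pq\mu+\lambda$ on the outer torus of $E(p,q)$ or
$C(p,q)$, and $h_X=q\mu+p\lambda$ on the inner torus of $C(p,q)$.

(3) Let $N$ be a chain of cable spaces $C(p_i,q_i)$, with outermost
torus $T$ and innermost torus $S$, and let $w=\prod p_i$. Then $H_1(N)$
is free abelian on $\mu_T,\lambda_S$, and $\mu_S=w\mu_T$,
$\lambda_T=w\lambda_S$.
\end{Lemma}

\begin{Lemma}{\bf\cite{JS}}\label{groups}
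Consider the action of $\pi_1E$ on $\widetilde E$.

(1) A subgroup isomorphic to $\Z^2$ stabilizes at most one wall.
Consequently, if it stabilizes a wall, so does its centralizer.

(2) A non-abelian subgroup $K$ stabilizes at most one block. If $K$ has
non-trivial center, then $K$ stabilizes a Seifert block, and its center
consists of powers of the regular fiber of that block.
\end{Lemma}

We recall why these hold. A group that stabilizes two walls or blocks
stabilizes every wall between them. Wall stabilizers are abelian, and
the common stabilizer of two walls of one block is trivial or generated
by the fiber. This gives (1) and the first sentence of (2). By the
centralizer theorem (\cite[VI.1.6]{JS}, see also \cite[Theorem
1.1]{Fr}), the centralizer of a non-trivial element is abelian or is
conjugate into the group of a Seifert piece $X$. Finally, a non-abelian
subgroup of $\pi_1X$ has non-cyclic image in $B(X)$, and a non-cyclic
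subgroup of a free product of cyclic groups has trivial center.

\begin{Lemma}{\bf\cite{So}}\label{soma}
If $\|E\|=\|E'\|$, then a proper degree $1$ map $E\to E'$ is homotopic
to a map that takes the disjoint union of the hyperbolic pieces of $E$
homeomorphically onto that of $E'$.
\end{Lemma}

\begin{Lemma}{\bf\cite[Theorem 6.1]{Wal}}\label{wald}
A proper map between two pieces that induces an isomorphism on $\pi_1$
is homotopic, through proper maps, to a homeomorphism.
\end{Lemma}

\begin{Lemma}{\bf\cite{HS}}\label{indicable}
Knot groups are locally indicable: every non-trivial finitely generated
subgroup maps onto $\Z$. In particular they are torsion-free.
\end{Lemma}

Each of the next two lemmas serves one half of the dichotomy.

\begin{Lemma}\label{longitude}
Let $T$ be a JSJ torus of $E(k)$. If a map $f\co E(k)\to E(k')$ is not
$\pi_1$--injective on $T$, then $f_*(\lambda_T)=1$.
\end{Lemma}

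\begin{proof}
We may assume that $f_*(\pi_1E_T)$ is non-trivial, so that it maps onto
$\Z$. The resulting epimorphism $\pi_1E_T\to\Z$ is the abelianization,
so it sends $\mu_T$ to $\pm1$ and $\lambda_T$ to $0$. A non-trivial
element of $\pi_1T$ killed by $f_*$ is therefore a power of
$\lambda_T$. Since $\pi_1E(k')$ is torsion-free, $f_*(\lambda_T)=1$.
\end{proof}

\begin{Lemma}\label{seifert}
Let $g\co X\to X'$ be a proper map between Seifert pieces of knot
exteriors. Assume that $X$ is not a composing space and that
$g_*(\pi_1X)$ is non-abelian.

(1) Some component of $\partial X$ is sent to the outer torus of $X'$.

(2) If $g$ sends inner tori to inner tori and restricts to a homotopy
equivalence between the outer tori, then $g_*$ is an isomorphism.
\end{Lemma}

\begin{proof}
By Lemma~\ref{groups}(2), $g_*(h_X)$ is a power of $h_{X'}$. So $g$
induces a homomorphism $\bar g\co B(X)\to B(X')$, whose image is not
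cyclic.

(1) Suppose not. Then $X'$ has an inner torus, so $B(X')=\Z_r*F$, where
$r\ge1$ and $F$ is the free group generated by the inner tori. Let
$\rho\co B(X')\to\Z_r$ be the projection killing $F$. Its kernel is
torsion-free, because every element of finite order is conjugate into
$\Z_r$. Now $\rho\bar g$ vanishes on all loops in $\partial X$, and
these generate $H_1(X)$ since $X\subset S^3$. So the image of $\bar g$
lies in $\ker\rho$. Hence $\bar g$ kills the finite factors of $B(X)$
and has cyclic image, a contradiction.

(2) Computing on the outer tori, we see that $g$ has degree $\pm1$ and
that $g_*(h_X)=h_{X'}^{\pm1}$. So $g_*$ is onto and
$g(\partial X)=\partial X'$. It follows that $X$ and $X'$ have the same
number $n\le2$ of boundary components. Thus the epimorphism
$\Z^n\cong H_1(X)\to H_1(X')\cong\Z^n$ is an isomorphism, and $\bar g$
induces an isomorphism of abelianizations.

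This implies $B(X)\cong B(X')$. Indeed, for $n=2$ the group $\Z_p*\Z$
is determined by its abelianization. For $n=1$, each finite factor of
$B(X)$ is sent into a conjugate of a factor of $B(X')$, so the
isomorphism of abelianizations matches the two factors of $B(X)$ with
those of $B(X')$.

The group $B(X)$ is finitely generated and residually finite, hence
Hopfian. So the epimorphism $\bar g$ is injective, and then so is
$g_*$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If $k'$ is the unknot, at most one de-satellization is needed. So
assume that $k'$ is non-trivial. Write $E=E(k)$ and $E'=E(k')$, and let
$f\co E\to E'$ be a proper map of degree $1$. Then $f_*$ is onto, so
$k$ is non-trivial, and $f|\co\partial E\to\partial E'$ is a homotopy
equivalence. We assume throughout that $\|E\|=\|E'\|$ and that
\emph{no piece of $E$ is a composing space}. This is all we use of the
hypothesis on companions.

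\begin{Proposition}\label{rigid}
If $f$ is $\pi_1$--injective on every JSJ torus of $E$, then $k=k'$.
\end{Proposition}

The next three lemmas are under the hypothesis of the proposition. Call
a piece $X$ of $E$ \emph{visible} if $f_*(\pi_1X)$ is non-abelian.
Hyperbolic pieces are visible by Lemma~\ref{soma}. A torus knot
exterior is visible because its boundary group injects, while the
abelian quotients of its group are cyclic. So only cable spaces can be
invisible.

Call $X$ \emph{good} if $f$ maps its outer torus by a homotopy
equivalence to $\partial E'$ or to a JSJ torus of $E'$. The root is
good.

\begin{Lemma}\label{visible}
A good piece is visible.
\end{Lemma}

\begin{proof}
Suppose that $X=C(p,q)$ is good and invisible, and let $T'$ be the
image of its outer torus. The group $f_*(\pi_1X)$ centralizes
$\pi_1T'$, so it equals $\pi_1T'$ by Lemma~\ref{groups}(1). Then
$f_*(h_X)$ is both primitive and a $p$-th power in $\pi_1T'$, which is
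absurd.
\end{proof}

Thicken each JSJ torus of $E$ to a product, so that the pieces of $E$
become disjoint. The root is visible, and an invisible piece has
exactly one inner torus. So each component of the complement of the
visible pieces runs from an inner torus of a visible piece $X$ to the
outer torus of a visible piece $Y$. We call its closure the \emph{neck}
from $X$ to $Y$. It is a product or a chain of invisible cable spaces.

\begin{Lemma}\label{position}
After a homotopy relative to $\partial E$, the following hold.

(1) Each visible piece $X$ is mapped properly to a piece $X'$ of $E'$.
If $X$ is Seifert, so is $X'$. If $X$ is hyperbolic, then
$\pi_1X\to\pi_1X'$ is an isomorphism.

(2) The neck from $X$ to $Y$ is mapped into a JSJ torus that has $X'$
on one side and $Y'$ on the other.
\end{Lemma}

\begin{proof}
Fix an $f_*$--equivariant lift
$\widetilde f\co\widetilde E\to\widetilde E'$. Let $\widetilde X$ be a
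block over a visible piece $X$. The image under $f_*$ of its stabilizer
stabilizes a unique block $\widetilde X'$, which is hyperbolic or
Seifert according as $X$ is. This follows from Lemmas~\ref{soma} and
\ref{groups}(2), since $f_*(h_X)\ne1$ when $X$ is Seifert. By
uniqueness, the assignment $\widetilde X\mapsto\widetilde X'$ is
equivariant.

Let $N$ be the neck from $X$ to $Y$, with boundary tori $T\subset X$
and $S\subset Y$. Take a component $\widetilde N$ of its preimage and
blocks $\widetilde X,\widetilde Y$ adjacent to $\widetilde N$, and
identify fundamental groups with the corresponding stabilizers. By
Lemma~\ref{groups}(2), two abelian subgroups of $\pi_1E'$ that share a
$\Z^2$ generate an abelian group. Applying this along the chain, we
find that $A=f_*(\pi_1N)$ is abelian. It is a quotient of
$H_1(N)\cong\Z^2$ and contains $f_*(\pi_1T)\cong\Z^2$, so $f_*$
identifies $H_1(N)$ with $A$. By Lemma~\ref{pieces}(3), with $w=1$ if
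$N$ is a product, the subgroup $wA\cong\Z^2$ lies in both
$f_*(\pi_1T)$ and $f_*(\pi_1S)$. So $wA$ stabilizes both
$\widetilde X'$ and $\widetilde Y'$.

We claim that $\widetilde X'\ne\widetilde Y'$. If exactly one of $X,Y$
is hyperbolic, the two blocks have different types. If both are, the
claim follows from Lemma~\ref{soma}. If both are Seifert, then $X$ is a
cable space $C(p,q)$, and Lemma~\ref{pieces} gives, in $A$,
$$h_X=q\mu_T+pw\lambda_S,\qquad h_Y=nw\mu_T+\lambda_S$$
for some integer $n$. The determinant $q-pnw^2$ is non-zero, because
$p$ does not divide $q$. So $f_*(h_X)$ and $f_*(h_Y)$ are not powers of
a single fiber, and the claim follows from Lemma~\ref{groups}(2).

The group $wA$ stabilizes every wall between $\widetilde X'$ and
$\widetilde Y'$. By Lemma~\ref{groups}(1) there is just one such wall
$W$, and it is the unique wall stabilized by $A$. Similarly, let $P$ be
a component of $\partial\widetilde E$, contained in a block
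$\widetilde R$. The image of the stabilizer of $P$ is a $\Z^2$ that
stabilizes both $\widetilde R'$ and the wall containing
$\widetilde f(P)$. No other wall can lie between these, so
$\widetilde f(P)\subset\partial\widetilde R'$.

Now define a new equivariant map. Keep $\widetilde f$ on
$\partial\widetilde E$, send each $\widetilde N$ into its wall $W$, and
then extend over each $\widetilde X$ with values in $\widetilde X'$.
This can be done one orbit of cells at a time, since the action on
$\widetilde E$ is free and walls and blocks are contractible. The
induced map $E\to E'$ satisfies (1) and (2). It is homotopic to $f$
relative to $\partial E$, because $\widetilde E'$ is contractible.
\end{proof}

From now until the proposition is proved, $f$ is as in
Lemma~\ref{position}.

\begin{Lemma}\label{direction}
For each visible piece $X$, the map $f|\co X\to X'$ sends inner tori to
inner tori and the outer torus to the outer torus.
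\end{Lemma}

\begin{proof}
We use induction from the leaves of the tree towards the root. An inner
torus $T$ of $X$ is joined by a neck to a visible piece $Y$. By
induction, the JSJ torus containing the image of this neck is outer for
$Y'$. So it is inner for $X'$, and it contains $f(T)$.

On the other hand, some component of $\partial X$ is sent to the outer
torus of $X'$, by Lemma~\ref{wald} if $X$ is hyperbolic and by
Lemma~\ref{seifert}(1) if $X$ is Seifert. That component can only be
the outer torus of $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $X$ be a good piece. It is visible by Lemma~\ref{visible}. The map
$f|\co X\to X'$ is an isomorphism on $\pi_1$, by
Lemma~\ref{position}(1) if $X$ is hyperbolic and by
Lemmas~\ref{direction} and \ref{seifert}(2) if $X$ is Seifert. By
Lemma~\ref{wald} it is properly homotopic to a homeomorphism. In
particular it matches the inner tori of $X$ bijectively with those of
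$X'$, by homotopy equivalences. Since each neck is mapped into a torus,
the pieces adjacent to the inner tori of $X$ are good as well.

Starting from the root, we conclude that every piece is good, that
every neck is a product, and that $X\mapsto X'$ is an isomorphism of
rooted trees. The homeomorphisms $X\to X'$ of adjacent pieces are
homotopic, hence isotopic, on the torus between them. So they fit
together into a homeomorphism $E\to E'$. It has degree $1$ on the
boundary, so it preserves orientation, and $k=k'$ by the theorem of
Gordon and Luecke \cite{GL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on the number of pieces of $E$. By
Proposition~\ref{rigid} we may assume that $f$ is not
$\pi_1$--injective on some JSJ torus $T$. Choose $T$ as near to
$\partial E$ as possible, and let $X$ be the piece that has $T$ as an
inner torus. By Lemma~\ref{soma}, $X$ is not hyperbolic, so it is a
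cable space $C(p,q)$.

Replace $E_T$ by a solid torus $U$ with meridian $\lambda_T$. The result
is the exterior of a de-satellization $k''$ of $k$. We have
$f_*(\lambda_T)=1$ by Lemma~\ref{longitude}, and $\pi_2E'=0$. So the
restriction of $f$ to $\overline{E\setminus E_T}$ extends over $U$ to a
proper map $f''\co E(k'')\to E'$. It agrees with $f$ on the boundary,
so it has degree $1$. Thus $k\ge k''\ge k'$, and the three knots have
the same Gromov volume.

The manifold $X\cup U$ is the exterior of the $(p,q)$--torus knot, and
its Seifert fibration extends that of $X$. It is not a solid torus,
because $f''$ is $\pi_1$--injective on its boundary by the choice of
$T$. Hence the pieces of $E(k'')$ are $X\cup U$ and the pieces of $E$
outside $X\cup E_T$. So $E(k'')$ has fewer pieces than $E$, and none of
them is a composing space. By induction, finitely many
de-satellizations turn $k''$ into $k'$, and the same is then true of
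$k$.
\end{proof}

\begin{Remark}
The folding map of \cite[\S4]{BNW}, constructed to show that the
hypothesis on companions is needed, is $\pi_1$--injective on every JSJ
torus. For that map the argument above stops at Lemma~\ref{visible}.
The root is a composing space, whose fiber is not a proper power, and
its group does have abelian image.
\end{Remark}

\end{document}
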